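\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\ham}{ham}
\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The only congruence for the number of Hamiltonian paths in a tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h(T)$ be the number of Hamiltonian paths of a tournament $T$. R\'edei proved that $h(T)$ is odd. Grinberg and Stanley determined $h(T)$ modulo $4$ from the number of odd cycles of $T$. We show that R\'edei's theorem is the only restriction on the residues of $h(T)$, and that no other residue is easy to compute.

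For every modulus $m$ and every Boolean formula $\varphi$ in conjunctive normal form, we construct a tournament $T$ with $O(m^2|\varphi|)$ vertices such that $h(T)\equiv 1+2\sat(\varphi)\pmod m$, where $\sat(\varphi)$ counts the satisfying assignments. Counting Hamiltonian paths in tournaments is $\#\mathrm P$-complete, and counting them modulo any fixed $m\ge3$ is $\mathrm{NP}$-hard under randomized reductions. We also prove that every residue class allowed by R\'edei's theorem is attained by a positive proportion of all large tournaments.

\medskip
\textbf{Keywords:} tournament, Hamiltonian path, R\'edei's theorem, Berge's theorem, counting complexity, random tournament.

\textbf{Mathematics Subject Classification 2020:} 05C20, 05C30, 05C45, 05C80, 68Q17.
\end{abstract}

\section{Definitions and the main theorems}

\subsection{Hamiltonian paths and the known congruences}

We write $[n]=\{1,\ldots,n\}$. Digraphs are finite and have no loops, and we identify each digraph with its adjacency matrix. The \emph{complement} $\overline D$ of $D$ has as arcs the pairs of distinct vertices that are not arcs of $D$.

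\begin{definition}
A \emph{listing} of a finite set $V$ is a tuple that contains each element of $V$ once. The \emph{steps} of a tuple $w=(w_1,\ldots,w_n)$ are the pairs $(w_i,w_{i+1})$. For a matrix $M$ indexed by $V\times V$, put
\[
\wt_M(w)=\prod_{i=1}^{n-1}M_{w_iw_{i+1}},\qquad
\ham(M)=\sum_{w\text{ a listing of }V}\wt_M(w).
\]
For a digraph $D$, the number of Hamiltonian paths is $h(D)=\ham(D)$. The number of Hamiltonian cycles is denoted by $\hc(D)$.
\end{definition}

\begin{definition}
The \emph{ordinal sum} $D_1\Rightarrow\cdots\Rightarrow D_k$ of disjoint digraphs is their union, together with all arcs from $D_i$ to $D_j$ for $i<j$.
\end{definition}

Clearly $h(D_1\Rightarrow D_2)=h(D_1)h(D_2)$.

R\'edei \cite{Redei} proved that $h(T)$ is odd for every tournament $T$. Berge \cite[\S10.1]{Berge} proved that $h(D)\equiv h(\overline D)\pmod 2$ for every digraph $D$. Grinberg and Stanley derived both facts from the power-sum expansion of the R\'edei--Berge symmetric function. For a tournament $T$ they obtained \cite[\S6]{GS}
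\begin{equation}\label{eq.GS}
h(T)=\sum_{\sigma}2^{\psi(\sigma)}.
\end{equation}
Here $\sigma$ ranges over all sets of vertex-disjoint directed cycles of $T$ of odd length, and $\psi(\sigma)$ is the number of cycles in $\sigma$. This gives their refinement of R\'edei's theorem \cite[\S7]{GS}:
\begin{equation}\label{eq.mod4}
h(T)\equiv 1+2\,(\text{number of odd directed cycles of }T)\pmod 4.
\end{equation}

It is natural to ask how much further this can go. Is there an analogue of R\'edei's theorem for some other modulus, either for all tournaments or for almost all of them? Can \eqref{eq.mod4} be turned into an efficient criterion? We answer these questions in the negative.

\begin{definition}
An integer $r$ is \emph{$m$-admissible} if at least one of $r$ and $m$ is odd.
\end{definition}

The $m$-admissible integers represent the classes modulo $m$ that R\'edei's theorem does not exclude.

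\subsection{The first main theorem: universality}

A \emph{formula} means a Boolean formula $\varphi$ in conjunctive normal form, with at least one variable and no empty clause. Let $|\varphi|$ be the number of variables plus the number of occurrences of literals. Let $\sat(\varphi)$ be the number of satisfying assignments.

\begin{theorem}\label{thm.1}
Given a formula $\varphi$ and an integer $m\ge2$, one can construct tournaments $T$ and $T'$ with $O(m^2|\varphi|)$ vertices such that
\[
h(T)\equiv 1+2\sat(\varphi)\pmod m,\qquad
\hc(T')\equiv\sat(\varphi)\pmod m.
\]
The construction takes time polynomial in $|\varphi|$ and $m$. If $m=2^L$, then $O(L|\varphi|)$ vertices suffice, and the time is polynomial in $|\varphi|$ and $L$. The implied constants are absolute.
\end{theorem}

Recall that $\mathrm{Mod}_q\mathrm P$ is the class of languages $\{x: f(x)\not\equiv0\pmod q\}$ with $f\in\#\mathrm P$, and that $\oplus\mathrm P=\mathrm{Mod}_2\mathrm P$. The \emph{randomized exponential time hypothesis} says that, for some $\varepsilon>0$, no bounded-error algorithm decides $3$-SAT on $\nu$ variables in time $O(2^{\varepsilon\nu})$.

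\begin{corollary}\label{cor.hard}
Let the input be a tournament $T$ with $n$ vertices.
\begin{enumerate}
\item[\textbf{(a)}] Computing $h(T)$ is $\#\mathrm P$-complete. So is computing $\hc(T)$.
\item[\textbf{(b)}] Fix $m\ge3$ and let $q=m/\gcd(m,2)$. Deciding whether $h(T)\not\equiv1\pmod m$ is $\mathrm{Mod}_q\mathrm P$-complete under many-one reductions. For fixed $m\ge2$, deciding whether $\hc(T)\not\equiv 0\pmod m$ is $\mathrm{Mod}_m\mathrm P$-complete.
\item[\textbf{(c)}] Fix $m\geq3$. No randomized polynomial-time algorithm computes $h(T)\bmod m$, unless $\mathrm{NP}=\mathrm{RP}$. Under the randomized exponential time hypothesis, there is a $c>0$ such that none does so in time $O(2^{cn})$.
\end{enumerate}
\end{corollary}

Thus $m=2$ is the only easy modulus. Dynamic programming over subsets computes $h(T)$ in time $2^nn^{O(1)}$, so the exponent in \textbf{(c)} has the right order. By \textbf{(b)} with $m=4$, the parity of the number of odd cycles in \eqref{eq.mod4} is $\oplus\mathrm P$-complete.

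The formula \eqref{eq.GS} can be rewritten as a sum of exponentially many products of a determinant and a permanent; see Irving and Omar \cite{IO}. Permanents modulo $4$ are computable in polynomial time \cite{Valiant}. Hence, unless $\mathrm P=\oplus\mathrm P$, no polynomial-time construction expresses $h(T)$ as the permanent of a single integer matrix.

The same method gives converses, modulo every $m$, of the two classical theorems.

\begin{corollary}\label{cor.converse}
Let $m\ge2$.
\begin{enumerate}
\item[\textbf{(a)}] For each $m$-admissible $r$, there is a tournament $T$ with $h(T)\equiv r\pmod m$.
\item[\textbf{(b)}] For all integers $r,r'$ with $r\equiv r'\pmod{\gcd(m,2)}$, there is a digraph $D$ with $h(D)\equiv r$ and $h(\overline D)\equiv r'\pmod m$.
\end{enumerate}
\end{corollary}

\subsection{The second main theorem: random tournaments}

The tournaments that we construct for Corollary \ref{cor.converse} are very special. That corollary therefore leaves room for a congruence that holds for almost all tournaments. Our second theorem rules this out.

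\begin{theorem}\label{thm.2}
For each $m\ge2$, there are $\delta>0$ and $n_0$ with the following property. If $n\ge n_0$, and if $T$ is a uniformly random tournament on $[n]$, then
\[
\Pr\bigl(h(T)\equiv r \bmod m\bigr)\ge\delta
\qquad\text{for every $m$-admissible }r.
\]
\end{theorem}

We know of no earlier hardness result for counting Hamiltonian paths in tournaments, and of no earlier version of Theorem \ref{thm.2}. The magnitude of $h(T)$ is much better understood than its arithmetic. In particular, Divoux and Wang \cite{DW} recently determined its maximum asymptotically.

Our results concern residues. They do not settle the following question from \cite{MO}, nor do they determine the probabilities in Theorem \ref{thm.2}.

\begin{question}
Is every odd positive integer other than $7$ and $21$ equal to $h(T)$ for some tournament $T$?
\end{question}

\begin{question}
For a random tournament, is $h(T)$ asymptotically uniform on the $m$-admissible classes modulo $m$?
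\end{question}

Both main theorems rest on one congruence, which we prove in Section \ref{sec.blocks}. Sections \ref{sec.thm1} and \ref{sec.cors} contain the proofs of Theorem \ref{thm.1} and of the corollaries. Section \ref{sec.thm2} contains the proof of Theorem \ref{thm.2}.

\section{Blocks and a reduction modulo $m$}\label{sec.blocks}

Reversing an arc $(u,v)$ of a tournament adds $1$ to one matrix entry and subtracts $1$ from another. Expanding $\ham$ in these changes gives a signed sum over unions of paths, as in the inclusion-exclusion argument of \cite[\S2]{GS}. We shall surround a vertex with a small tournament that prevents, modulo $m$, any of these paths from ending there.

\subsection{Blocks}

\begin{definition}
Let $k\ge1$ and $I\subseteq[k-1]$. The tournament $K(k,I)$ has vertex set $\{u\}\cup[k]$ and the following arcs:
\begin{itemize}
\item $(i,j)$ for $1\le i<j\le k$;
\item $(j,u)$ for $j\in I$;
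\item $(u,i)$ for $i\in[k]\setminus I$.
\end{itemize}
We call $u$ its \emph{port}. Put $\gamma(k,I)=h(K(k,I))$. Let $a(k,I)$ be the number of pairs $(P,Q)$ of disjoint directed paths that cover $K(k,I)$, where $Q$ starts at $u$ and $P$ may be empty.

We call $K(k,I)$ an \emph{$m$-block} if $a(k,I)\equiv0$ and $\gamma(k,I)\equiv1\pmod m$.
\end{definition}

Two observations will be used below. Deleting the port leaves a tournament with exactly one Hamiltonian path. Also, no Hamiltonian path of $K(k,I)$ ends at the port, because $k\notin I$.

\begin{lemma}\label{lem.formulas}
Assume that $1\notin I$ and that $I$ contains no two consecutive integers. Then
\[
a(k,I)=2^k-\sum_{j\in I}2^{k-j},\qquad
\gamma(k,I)=1+\sum_{j\in I}2^{j-1}-\sum_{\substack{i,j\in I\\ i<j}}2^{j-i-1}.
\]
\end{lemma}

\begin{proof}
A pair $(P,Q)$ is determined by the set of vertices that follow $u$ in $Q$. This can be any subset of $[k]$ that does not have a smallest element in $I$. There are $2^{k-j}$ subsets with smallest element $j$, so the first formula follows.

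A Hamiltonian path consists of an increasing tuple $P$, then $u$, then an increasing tuple $Q$. There is one such path with $P$ empty, and none with $Q$ empty. In all others, $j=\max P$ lies in $I$ and $i=\min Q$ does not.

If $j<i$, then $P=(1,\ldots,j)$, and each $j\in I$ gives one path. If $i<j$, then the vertices strictly between $i$ and $j$ can be assigned freely to $P$ or $Q$, and all other vertices are forced. Hence
\[
\gamma(k,I)=1+|I|+\sum_{j\in I}\ \sum_{i<j,\ i\notin I}2^{j-i-1}.
\]
Now use $\sum_{i=1}^{j-1}2^{j-i-1}=2^{j-1}-1$.
\end{proof}

\begin{lemma}\label{lem.exist}
For each $m\ge2$, an $m$-block with $O(m^2)$ vertices can be constructed in time polynomial in $m$. Moreover, $K(L,\varnothing)$ is a $2^L$-block.
\end{lemma}

\begin{proof}
The second claim holds because $a(L,\varnothing)=2^L$ and $\gamma(L,\varnothing)=1$.

Write $m=2^em'$ with $m'$ odd. Choose $d$ such that $e+3\le d\le e+3+m'$ and $2^d\equiv1\pmod{m'}$. Put $\ell=m'+2$ and $k=(\ell+1)d$. Let $I=\{j_1,\ldots,j_\ell\}$, where
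\[
j_i=id+1\quad\text{for }i\in\{2,3\},\qquad j_i=id\quad\text{otherwise}.
\]
Lemma \ref{lem.formulas} applies. All exponents in its formulas are at least $d-2\ge e$. Hence $a(k,I)\equiv0$ and $\gamma(k,I)\equiv1\pmod{2^e}$.

Now work modulo $m'$, where $2$ is invertible. The residues $y_i=2^{j_i}$ form the sequence $1,2,2,1,\ldots,1$, which ends with $m'-1$ ones. Therefore
\[
a(k,I)\equiv1-\sum_iy_i^{-1}\equiv1-\bigl(1+1+(m'-1)\bigr)\equiv0.
\]
Furthermore,
\[
2\bigl(\gamma(k,I)-1\bigr)\equiv\sum_iy_i-\sum_{i<i'}\frac{y_{i'}}{y_i}
\equiv1-\sum_{2\le i<i'}\frac{y_{i'}}{y_i}.
\]
The last sum is $1+(m'-1)+\binom{m'-1}2\equiv1-1+1=1$. Thus $\gamma(k,I)\equiv1\pmod{m'}$.
\end{proof}

\subsection{The reduction}

\begin{proposition}\label{prop.red}
Let $Y$ be a nonempty digraph. Let $X_1,\ldots,X_N$ be copies of an $m$-block, with ports $u_1,\ldots,u_N$, and let
\[
B=X_1\Rightarrow\cdots\Rightarrow X_N\Rightarrow Y.
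\]
Let $\Pi$ consist of the ports and the vertices of $Y$. Let $E$ be an integer matrix, indexed by the vertices of $B$, that vanishes outside $\Pi\times\Pi$. Put $M=Y+E$, where the matrix $Y$ is extended by zeros. Then
\begin{equation}\label{eq.red}
\ham(B+E)\equiv\sum_w\wt_M(w)\pmod m.
\end{equation}
Here $w$ ranges over the tuples of distinct elements of $\Pi$ that contain every vertex of $Y$ and that begin and end in $Y$.

The congruence remains true if both sides are restricted to tuples with a prescribed last entry in $Y$.
\end{proposition}

\begin{proof}
Expand each product $\wt_{B+E}(w)$. This writes $\ham(B+E)$ as a sum over \emph{coloured listings}. In such a listing, each step is either \emph{black}, and is then an arc of $B$, or \emph{red}, and then joins two elements of $\Pi$. The weight is the product of the entries of $E$ over the red steps.

Add a new first entry $\alpha$ and a new last entry $\omega$ to each listing, attached by black steps. Regard the parts
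\[
\{\alpha\},\ X_1,\ \ldots,\ X_N,\ Y,\ \{\omega\}
\]
as ordered from left to right. A black step stays within a part or goes to the right. Conversely, every step to the right may be black.

A port is \emph{loose} if exactly one of its two steps is red. Let $L_i=\{\alpha\}\cup X_1\cup\cdots\cup X_{i-1}$.

\medskip
\textit{Claim 1:} If none of $u_1,\ldots,u_{i-1}$ is loose, then exactly one black step leaves $L_i$.

\smallskip
Each vertex of $L_i$ other than $\alpha$ is the head of as many black steps as it is the tail of. The vertex $\alpha$ is the tail of one black step and the head of none. No black step enters $L_i$ from outside. This proves Claim 1.

\medskip
\textit{Claim 2:} For each $i$, the coloured listings whose leftmost loose port is $u_i$ have total weight divisible by $m$.

\smallskip
Take such a listing. A \emph{run} is a maximal segment of it that lies in $X_i$. Since $X_i$ contains only one element of $\Pi$, all steps within a run are black. A run is entered either by a red step into $u_i$ or by a black step from $L_i$. By Claim 1, at most one run is entered in the second way.

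Suppose that the red step at $u_i$ leaves $u_i$. Then there is only one run. It covers $X_i$ and ends at $u_i$, which is impossible.

So the red step enters $u_i$. Then there is a run $Q$ starting at $u_i$, and at most one other run $P$. If there is no other run, let $P$ be empty. The listing contains segments
\[
x,P,y\qquad\text{and}\qquad Q,z,
\]
where $x$ is the tail of the black step leaving $L_i$. All steps in these segments are black, and both $y$ and $z$ lie to the right of $X_i$.

We may replace $(P,Q)$ by any pair counted by $a(k,I)$, where $K(k,I)$ is our block. The result is again a coloured listing, with the same red steps. It therefore has the same weight and the same loose ports. This partitions the listings in Claim 2 into classes of size $a(k,I)\equiv0\pmod m$, with constant weight on each class. Claim 2 follows.

\medskip
It remains to count the listings with no loose port. Let $Z$ be the set of ports whose two steps are red. All steps at the vertices of $X_i\setminus Z$ are black. Every maximal segment in $X_i\setminus Z$ is entered from $L_i$, so by Claim 1 there is exactly one. It is a Hamiltonian path $P_i$ of $X_i\setminus Z$.

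The unique black step leaving $L_i$ enters $P_i$. Hence the listing has the form
\[
\alpha,\ P_1,\ \ldots,\ P_N,\ w,\ \omega,
\]
where $w$ lists $Z$ together with the vertices of $Y$. The steps into and out of $w$ are black, so $w$ begins and ends in $Y$. The black steps within $w$ are arcs of $Y$. Conversely, every coloured listing of this form has no loose port.

There is one choice for $P_i$ if $u_i\in Z$, and there are $\gamma(k,I)\equiv1$ choices otherwise. Summing over the colourings of $w$ gives $\wt_M(w)$. This proves \eqref{eq.red}.

Finally, the replacements in Claim 2 do not change any step whose tail lies in $Y$. So they preserve the property of ending at a prescribed vertex of $Y$, and the last assertion follows.
\end{proof}

\begin{example}
Take $m=2^L$ and one block $K(L,\varnothing)$. Let $Y$ be the single arc $(s,t)$, and reverse the two arcs from the port $u$ to $s$ and $t$. Three tuples contribute to \eqref{eq.red}, namely $(s,t)$, $(s,u,t)$ and $(t,u,s)$. Their weights are $1$, $-1$ and $-1$. Indeed, a direct count shows that this tournament has $3\cdot2^L-1$ Hamiltonian paths.
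\end{example}

\section{Proof of Theorem \ref{thm.1}}\label{sec.thm1}

\subsection{Signed graphs}

A \emph{signed graph} $\Gamma$ is a simple undirected graph with a sign $\pm1$ on each edge and with two distinguished nonadjacent vertices $s\neq t$. The sign of a path is the product of the signs of its edges. Let $Z(\Gamma)$ be the sum of the signs of all paths from $s$ to $t$. These paths need not be Hamiltonian.

The next construction cancels unwanted paths by means of negative weights, an idea that goes back to Valiant \cite{Valiant}.

\begin{lemma}\label{lem.signed}
Given a formula $\varphi$, one can construct in polynomial time a signed graph $\Gamma$ with $O(|\varphi|)$ vertices and edges such that $Z(\Gamma)=\sat(\varphi)$.
\end{lemma}

\begin{proof}
Let $\varphi$ have variables $x_1,\ldots,x_\nu$ and $\mu$ clauses. Begin with vertices $c_0,\ldots,c_{\nu+\mu}$, and put $s=c_0$ and $t=c_{\nu+\mu}$. For each occurrence $o$ of a literal, take three further vertices $v_o,a_o,b_o$. Now add the following paths and edges.
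\begin{itemize}
\item For each $i\in[\nu]$ and each truth value $\beta$, add a path from $c_{i-1}$ to $c_i$. Its interior consists of one new vertex and the vertices $v_o$ for all occurrences $o$ that become false when $x_i=\beta$.
\item Let the $j$-th clause have occurrences $o_1,\ldots,o_l$. Join $c_{\nu+j-1}$ to $c_{\nu+j}$ by an edge, and also by the \emph{long path}
\[
c_{\nu+j-1},\ a_{o_1},\ b_{o_1},\ \ldots,\ a_{o_l},\ b_{o_l},\ c_{\nu+j}.
\]
\item For each $o$, add the edges $a_ov_o$ and $b_ov_o$.
\end{itemize}
The edges $a_ob_o$ have sign $-1$. The first edge of the long path above has sign $(-1)^{l+1}$. All other edges have sign $+1$. Thus each long path has sign $-1$.

Let $P$ be a path from $s$ to $t$. Call $o$ \emph{active} if $P$ uses $a_ov_o$ or $b_ov_o$, or if $P$ uses $a_ob_o$ and avoids $v_o$. Drop the subscript $o$. If $o$ is active, then the edges of $P$ in the triangle $abv$ form one of the following six subpaths, traversed in either direction:
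\[
(a,v)\leftrightarrow(a,b,v),\qquad
(b,v)\leftrightarrow(b,a,v),\qquad
(a,b)\leftrightarrow(a,v,b).
\]
When the subpath is a single edge, the third vertex of the triangle is not on $P$. For $(a,b)$, this is part of the definition. In the other two cases, it holds because $a$ and $b$ each have only one edge outside the triangle.

Consequently, we may exchange the subpath for its partner in the display. This yields another path from $s$ to $t$, with the opposite sign. The triangles are vertex-disjoint, so the set of active occurrences does not change. Performing the exchange at the first active occurrence is therefore a sign-reversing involution on the paths that have an active occurrence.

A path with no active occurrence uses no edge $a_ov_o$ or $b_ov_o$. It chooses a truth value for each variable, and then either the single edge or the long path for each clause. It may choose the long path exactly when all the corresponding vertices $v_o$ lie on it, that is, when the clause is false. Hence each true clause contributes a factor $1$, and each false clause contributes a factor $1-1=0$. Summing over all assignments gives $\sat(\varphi)$.
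\end{proof}

\subsection{From signed graphs to tournaments}

\begin{proof}[Proof of Theorem \ref{thm.1}]
Let $\Gamma$ be as in Lemma \ref{lem.signed}. Order its vertices so that the last two are $s$ and $t$. Subdivide each edge $e$ by a new vertex $z_e$, and insert $z_e$ into the order as follows. If $e$ is negative, place $z_e$ before all vertices of $\Gamma$. If $e$ is positive, place $z_e$ between its endpoints and before $s$. This is possible since $s$ and $t$ are nonadjacent.

Let $\Gamma'$ be the subdivided graph, and write its ordered vertices as $u_1,\ldots,u_N,s,t$. Make each $u_i$ the port of an $m$-block $X_i$. Let $Y$ be the single arc $(s,t)$, and form $B$ as in Proposition \ref{prop.red}.

Obtain the tournament $T$ from $B$ by reversing the arc between any two vertices that are adjacent in $\Gamma'$. Then $T=B+E$, where
\[
E_{xy}=-1,\qquad E_{yx}=1
\]
for adjacent vertices $x<y$ of $\Gamma'$, and all other entries of $E$ vanish. For each edge $e=xy$ of $\Gamma$, the placement of $z_e$ ensures that
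\[
E_{xz_e}E_{z_ey}=E_{yz_e}E_{z_ex}=\text{the sign of }e.
\]

The tuples of nonzero weight in \eqref{eq.red} are $(s,t)$ and the paths of $\Gamma'$ between $s$ and $t$, in both directions. The first has weight $1$. Each of the others has the sign of the corresponding path of $\Gamma$ as its weight. Therefore
\[
h(T)\equiv1+2Z(\Gamma)=1+2\sat(\varphi)\pmod m.
\]
By the last assertion of Proposition \ref{prop.red}, the number of Hamiltonian paths of $T$ that end at $s$ is congruent to $\sat(\varphi)$.

Obtain $T'$ from $T$ by adding two vertices $f$ and $g$. Orient the new arcs so that $s$ is the only in-neighbour of $f$, and $f$ is the only in-neighbour of $g$. Every Hamiltonian cycle of $T'$ contains the segment $s,f,g$. Hence these cycles correspond bijectively to the Hamiltonian paths of $T$ that end at $s$, and $\hc(T')\equiv\sat(\varphi)\pmod m$.

Since $N=O(|\varphi|)$, the bounds on size and time follow from Lemma \ref{lem.exist}.
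\end{proof}

\section{Proving the corollaries}\label{sec.cors}

\begin{proof}[Proof of Corollary \ref{cor.hard}]
We use the parsimonious form of the Cook--Levin theorem: for each $f\in\#\mathrm P$, there is a polynomial-time map $x\mapsto\varphi_x$ with $f(x)=\sat(\varphi_x)$.

\textbf{(a)} Both functions lie in $\#\mathrm P$. If $\varphi$ has $\nu$ variables, apply Theorem \ref{thm.1} with $m=2^{\nu+2}$. Since $1+2\sat(\varphi)<m$, either of $h(T)$ and $\hc(T')$ determines $\sat(\varphi)$.

\textbf{(b)} For an integer $y$, we have $1+2y\equiv1\pmod m$ if and only if $q\mid y$. Hardness thus follows from Theorem \ref{thm.1}. For membership, \eqref{eq.GS} gives
\[
\frac{h(T)-1}2=\sum_{\sigma\ne\varnothing}2^{\psi(\sigma)-1},
\]
and the right side is a $\#\mathrm P$ function of $T$. The assertion about $\hc$ follows directly from Theorem \ref{thm.1}.

\textbf{(c)} Suppose we are promised that $\sat(\varphi)\le1$. Since $1\not\equiv3\pmod m$, the residue of $h(T)$ tells us whether $\varphi$ is satisfiable. By Valiant and Vazirani \cite{VV}, a randomized polynomial-time algorithm for this promise problem implies $\mathrm{NP}=\mathrm{RP}$.

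Now suppose that $h(T)\bmod m$ can be computed in randomized time $O(2^{cn})$ for every $c>0$. Fix $\varepsilon>0$. The sparsification lemma \cite{IPZ} writes a $3$-CNF formula on $\nu$ variables, in time $2^{\varepsilon\nu}\nu^{O(1)}$, as a disjunction of at most $2^{\varepsilon\nu}$ formulas on the same variables, each of size $O_\varepsilon(\nu)$. If the original formula satisfies the promise, so does each of these.

By Theorem \ref{thm.1}, they correspond to tournaments with $O_{m,\varepsilon}(\nu)$ vertices. Taking $c$ small, we solve the promise version of $3$-SAT in randomized time $O(2^{3\varepsilon\nu})$. By Calabro, Impagliazzo, Kabanets and Paturi \cite{CIKP}, such algorithms for all $\varepsilon>0$ yield randomized $O(2^{\varepsilon\nu})$-time algorithms for $3$-SAT for all $\varepsilon>0$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.converse}]
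In both parts, apply Proposition \ref{prop.red} with $Y$ the single arc $(s,t)$.

\textbf{(a)} Take $c$ blocks, and reverse the arcs from each port to $s$ and to $t$. The resulting tournament satisfies $h(T)\equiv1-2c\pmod m$. This runs through all $m$-admissible classes.

\textbf{(b)} Take $c+2d$ blocks. For each of $c$ ports $x$, set $E_{sx}=1$ and $E_{xt}=-1$. Group the remaining ports into $d$ pairs $(x,y)$ with $y$ to the left of $x$. For each pair, set $E_{sx}=E_{xy}=1$ and $E_{yt}=-1$. Let all other entries of $E$ vanish. Then $D=B+E$ is a digraph, and \eqref{eq.red} gives
\[
h(D)\equiv1-c-d\pmod m.
\]
Since $B$ is a tournament, the transpose of $\overline D$ is $B-E^{\mathsf T}$. Transposition does not change $\ham$, so \eqref{eq.red} also gives
\[
h(\overline D)\equiv1-c+d\pmod m.
\]
Choose $d\geq0$ with $2d\equiv r'-r$, and then $c\geq0$ with $c\equiv1-d-r\pmod m$.
\end{proof}

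\section{Proof of Theorem \ref{thm.2}}\label{sec.thm2}

The proof has three steps. First, we show that a random tournament usually has certain path counts that do not vanish modulo the odd primes dividing $m$. Second, we extend any such tournament by boundedly many vertices so as to reach a prescribed residue. Third, we show that a residue reached by one extension is reached by a positive proportion of all extensions.

\subsection{Paths through prescribed pairs}

\begin{definition}
Let $Y$ be a tournament, and let $F$ be a set of unordered pairs of its vertices. Let $c_Y(F)$ count the listings of the vertices in which every pair in $F$ occurs as a step, in either direction, and every other step is an arc of $Y$.
\end{definition}

If $c_Y(F)\ne0$, then $F$ is the edge set of a union of disjoint paths. For a symmetric matrix $W$, expanding the products gives
\begin{equation}\label{eq.expand}
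\ham(Y+W)=\sum_Fc_Y(F)\prod_{\{a,b\}\in F}W_{ab}.
\end{equation}

The strategy of the next lemma is to expose one vertex at a time while keeping some count nonzero. It follows the work of Tao and Vu \cite{TV} and of Kwan and Sauermann \cite{KS} on permanents of random matrices. To bound the probability of failure, we use the standard method of counting monomials outside a leading-monomial ideal.

\begin{lemma}\label{lem.nonzero}
Let $p$ be an odd prime, and let $n>K\ge1$. Let $Y$ be a uniformly random tournament on $[n]$. With probability at least
\[
1-\sum_{k>K}(3/4)^{k/2},
\]
there is a set $F$ with $|F|=K$ and $p\nmid c_Y(F)$.
\end{lemma}

\begin{proof}
Put $S=n+K$. Let $Y_j$ be the restriction of $Y$ to $[j]$, and write $c_j=c_{Y_j}$. Call $Y_j$ \emph{good} if $p\nmid c_j(F)$ for some $F$ with $|F|=S-j$. We must bound the probability that $Y_n$ is not good.

Let $j_0=\lfloor S/2\rfloor+1\le n$. We claim that $Y_{j_0}$ is always good. If $S$ is odd, let $F$ be a path through all of $[j_0]$. Then $c_{j_0}(F)=2$. If $S$ is even, let $F$ be a path through all but one vertex $v$. The path has two distinct endpoints, and $v$ must precede or follow it. Each endpoint is joined to $v$ by exactly one arc, so again $c_{j_0}(F)=2$.

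Now let $j_0\le j<n$ and $k=S-j$. Condition on a good $Y_j$. It suffices to show that $Y_{j+1}$ fails to be good with probability at most $(3/4)^{k/2}$.

For $a\in[j]$, let $y_a$ be $1$ if $(a,j+1)$ is an arc and $0$ otherwise. These are independent uniform bits. Write $y^e=y_ay_b$ for a pair $e=\{a,b\}$, and order monomials by the graded lexicographic order. Among the sets $F$ of size $k$ with $p\nmid c_j(F)$, choose one that maximizes the monomial $\prod_{e\in F}y^e$. For $e\in F$, put
\[
Q_e(y)=c_{j+1}(F\setminus\{e\})\bmod p.
\]

Consider a listing counted by $Q_e$. If $j+1$ is its first or last entry, the step at $j+1$ contributes a factor of degree one. If $j+1$ lies between $a$ and $b$, its two steps contribute $y_a(1-y_b)$. Hence $Q_e$ is a multilinear polynomial of degree at most two, with quadratic part
\[
-\sum_{e'\notin F\setminus\{e\}}c_j\bigl((F\setminus\{e\})\cup\{e'\}\bigr)\,y^{e'}.
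\]
The coefficient of $y^e$ is nonzero. By the choice of $F$, every $y^{e'}$ with nonzero coefficient satisfies $y^{e'}\le y^e$. Thus the leading monomial of $Q_e$ is $y^e$.

Since $F$ is a union of disjoint paths, it contains a matching $F'$ with $|F'|\ge k/2$. Let $\mathcal Z\subseteq\{0,1\}^j$ be the common zero set of the $Q_e$ for $e\in F'$. If $Y_{j+1}$ is not good, then $y\in\mathcal Z$.

Every function $\mathcal Z\to\mathbb F_p$ is given by a polynomial. On $\mathcal Z$, a monomial divisible by some $y_a^2$, or by some $y^e$ with $e\in F'$, equals a linear combination of smaller monomials. The space of these functions is therefore spanned by the squarefree monomials divisible by no $y^e$ with $e\in F'$. Since $F'$ is a matching, there are $(3/4)^{|F'|}2^j$ of them. Comparing dimensions gives $|\mathcal Z|\le(3/4)^{k/2}2^j$, as required.
\end{proof}

\subsection{Reaching a prescribed residue}

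\begin{lemma}\label{lem.extend}
For all $m\ge2$ and $K\ge1$, there is a $K'$ with the following property. Let $Y$ be a nonempty tournament. Suppose that for each odd prime $p\mid m$, there is a set $F^{(p)}$ of size $K$ with $p\nmid c_Y(F^{(p)})$. Then, for each $m$-admissible $r$, we can add exactly $K'$ vertices to $Y$ to obtain a tournament $T$ with $h(T)\equiv r\pmod m$.
\end{lemma}

\begin{proof}
Fix an odd prime $p\mid m$, and restrict \eqref{eq.expand} to symmetric matrices supported on the pairs in $F^{(p)}$. We obtain a multilinear polynomial over $\mathbb F_p$ whose top coefficient $c_Y(F^{(p)})$ is nonzero. It therefore takes a nonzero value.

By the Chinese remainder theorem, there is a single symmetric integer matrix $W$ such that $\ham(Y+W)$ is divisible by no odd prime factor of $m$. We may take $W$ to be supported on the union of the sets $F^{(p)}$, which has at most $mK$ elements. We may also assume that $W_{ab}=-n_{ab}$ with $0\le n_{ab}<m$.

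For each unordered pair $\{a,b\}$, take $n_{ab}$ copies of a fixed $m$-block. Form $B$ from all these blocks and $Y$, as in Proposition \ref{prop.red}. For each block belonging to $\{a,b\}$, reverse the arcs from its port to $a$ and to $b$. Call the resulting tournament $T_1$.

A tuple of nonzero weight in \eqref{eq.red} arises from a listing of $Y$ by inserting ports into some of its steps. A step $(a,b)$ can be kept, with weight $Y_{ab}$, or it can receive one of $n_{ab}$ ports, each with weight $-1$. Different steps involve different ports. Hence
\[
h(T_1)\equiv\ham(Y+W)\pmod m.
\]
By R\'edei's theorem, $h(T_1)$ is also odd. So it is invertible modulo $m$.

The class of $r\,h(T_1)^{-1}$ is $m$-admissible. By Corollary \ref{cor.converse} \textbf{(a)}, it contains $h(T_2)$ for some tournament $T_2$ whose size is bounded in terms of $m$. Then $h(T_1\Rightarrow T_2)\equiv r\pmod m$.

The number of vertices added so far is at most some $K'$ depending only on $m$ and $K$. Taking ordinal sums with single vertices brings this number to exactly $K'$ without changing $h$.
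\end{proof}

\subsection{Values of polynomials of bounded degree}

The use of Ramsey's theorem in the next lemma is familiar from the study of polynomials modulo composite numbers; compare \cite{BBR}.

\begin{lemma}\label{lem.density}
For all $d\ge1$ and $m\ge2$, there is an $\eta>0$ with the following property. Let $f$ be an integer polynomial of degree at most $d$ in any number $N$ of variables, and let $x^0\in\{0,1\}^N$. Then a uniformly random $x\in\{0,1\}^N$ satisfies $f(x)\equiv f(x^0)\pmod m$ with probability at least $\eta$.
\end{lemma}

\begin{proof}
Replacing some variables $x_i$ by $1-x_i$, we may assume that $x^0=0$. Put $\ell=m\cdot d!$. For $1\le i\le d$, the number $\binom\ell i=\frac\ell i\binom{\ell-1}{i-1}$ is divisible by $m$.

By Ramsey's theorem, there is an $R_0$ with the following property. Whenever the subsets of size at most $d$ of an $R_0$-element set are coloured with $m$ colours, there is an $\ell$-element subset within which the colour depends only on the size. Put $R=2\ell R_0$, and write $1_J$ for the indicator vector of $J\subseteq[R]$.

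We claim that every integer polynomial $g$ of degree at most $d$ on $\{0,1\}^R$ satisfies $g(1_J)\equiv g(0)\pmod m$ for some $J$ with $|J|=R/2$.

Start with $J=\varnothing$. Suppose that $|J|<R/2$ and $g(1_J)\equiv g(0)$. Set the variables in $J$ equal to $1$, and write the result as a multilinear polynomial in the remaining variables. Colour each set of at most $d$ remaining variables by its coefficient modulo $m$. We find an $\ell$-element set $J'$, disjoint from $J$, whose $i$-element subsets all have the same coefficient $b_i$. Then
\[
g(1_{J\cup J'})-g(1_J)\equiv\sum_{i=1}^db_i\binom\ell i\equiv0\pmod m.
\]
Replace $J$ by $J\cup J'$. After $R_0$ such steps, we have $|J|=R/2$. This proves the claim.

Now choose a uniformly random map $\beta:[N]\to[R]$. For $J\subseteq[R]$, let $x^J$ be the indicator vector of $\beta^{-1}(J)$. If $|J|=R/2$, then $x^J$ is uniform on $\{0,1\}^N$. Apply the claim to $g(z)=f(z_{\beta(1)},\ldots,z_{\beta(N)})$. It shows that, for every $\beta$, at least one such $J$ satisfies $f(x^J)\equiv f(0)$. By the union bound, we can take $\eta=\binom R{R/2}^{-1}$.
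\end{proof}

\subsection{The proof of Theorem \ref{thm.2}}

\begin{proof}[Proof of Theorem \ref{thm.2}]
Choose $K$ so large that $m\sum_{k>K}(3/4)^{k/2}\le1/2$. Let $K'$ be as in Lemma \ref{lem.extend}. Let $n>K+K'$, and let $Y$ be the restriction of $T$ to $[n-K']$.

Apply Lemma \ref{lem.nonzero} to each odd prime factor of $m$. With probability at least $1/2$, the tournament $Y$ satisfies the hypothesis of Lemma \ref{lem.extend}. Condition on such a $Y$.

The orientations of the pairs that meet the last $K'$ vertices are independent uniform bits. Each listing has at most $2K'$ steps that meet these vertices. Thus $h(T)$ is an integer polynomial of degree at most $2K'$ in these bits.

Let $r$ be $m$-admissible. By Lemma \ref{lem.extend}, this polynomial takes a value congruent to $r$ modulo $m$. By Lemma \ref{lem.density}, it does so with probability at least $\eta$, where $\eta>0$ depends only on $K'$ and $m$. The theorem follows with $\delta=\eta/2$.
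\end{proof}

\end{document}
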